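\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Universality of the magnetization ripple]{An elementary proof of the universality of the magnetization ripple}
\author{Claude}
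\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetization ripple in a thin ferromagnetic film is modelled by a nonconvex, nonlocal energy with a white noise forcing. Ignat, Otto, Ried and Tsatsoulis proved that the law of the renormalized energy, in the topology of $\Gamma$-convergence, depends continuously on the law of the noise within a class defined by a spectral gap inequality. We give a short, self-contained proof of their theorem. The main observation is that the singular product of the model is the $x_1$-derivative of a square integrable function, so that the exchange energy alone controls it. No Schauder theory, commutator estimates or Besov estimates for the Burgers equation are needed, and the hypothesis of reflection symmetry can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the random functional
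\begin{equation}\label{eq:Etot}
E_{tot}(u):=\int_{\TT^2}(\partial_1u)^2\dd x
+\int_{\TT^2}\Big(|\partial_1|^{-\frac12}\big(\partial_2u-\tfrac12\partial_1u^2\big)\Big)^2\dd x
-2\int_{\TT^2}\xi u\dd x
\end{equation}
on the torus $\TT^2=\RR^2/\ZZ^2$. It is defined on functions with $Pu=u$, where $P$ subtracts the average in $x_1$. Ignat and Otto \cite{IO19} used it as a reduced model for the ripple in a polycrystalline film. The function $u$ is the transversal magnetization, the first two terms are the exchange and stray field energies, and the noise $\xi$ represents the random orientation of the grains. Since the grains are small, $\xi$ is close to white noise. Universality means that the finer details of its law do not matter.

For white noise the energy is infinite and has to be renormalized. Following \cite{DD03,IO19,IORT23}, one expands around the solution $v=Pv$ of the linearized Euler--Lagrange equation
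\begin{equation}\label{eq:linear}
(-\partial_1^2-|\partial_1|^{-1}\partial_2^2)v=P\xi .
\end{equation}
For smooth $\xi$ the renormalized energy is
\begin{equation}\label{eq:Eren}
E_{ren}(w):=E_{tot}(v+w)-E_{tot}(v).
\end{equation}
With $\|\cdot\|$ the norm of $L^2(\TT^2)$, its domain is
\[
\WW:=\{w\in L^2(\TT^2):Pw=w,\ \HH(w)<\infty\},\qquad
\HH(w):=\|\partial_1w\|^2+\||\partial_1|^{-\frac12}\partial_2w\|^2 .
\]
We give $\WW$ the strong $L^2$-topology. We write $\mathcal V$ for the space of lower semicontinuous functionals $E:\WW\to\RR\cup\{+\infty\}$, with the topology of $\Gamma$-convergence \cite[Chapter 10]{DM93}.

The admissible noises are the following.

\begin{assumption}\label{ass}
The probability measure $\lng\cdot\rng$ on periodic Schwartz distributions $\xi$ has these three properties.
\begin{enumerate}[label=(\roman*)]
\item It is centered: $\xi(\varphi)$ is integrable with mean zero for all $\varphi\in\C^\infty(\TT^2)$.
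\item It is stationary: $\xi$ and $\xi(\cdot+y)$ have the same finite-dimensional distributions for all $y\in\RR^2$.
\item Every integrable cylindrical functional $G$ satisfies the spectral gap inequality
\begin{equation}\label{eq:SG}
\big\lng|G-\lng G\rng|^2\big\rng\le\Big\lng\Big\|\frac{\partial G}{\partial\xi}\Big\|^2\Big\rng .
\end{equation}
Here $G$ is called cylindrical if $G(\xi)=\theta(\xi(\varphi_1),\dots,\xi(\varphi_n))$, where $\varphi_j\in\C^\infty(\TT^2)$ and $\theta$ is smooth and of polynomial growth together with all its derivatives. Its derivative is $\frac{\partial G}{\partial\xi}:=\sum_j\partial_j\theta(\xi(\varphi_1),\dots,\xi(\varphi_n))\varphi_j$.
\end{enumerate}
\end{assumption}

This class contains the one in \cite[Assumption 1.1]{IORT23}, where invariance under $x_1\mapsto-x_1$ is required as well.\footnote{In \cite{IORT23} the derivative is also taken to be closable, so that it is defined for limits of cylindrical functionals; \eqref{eq:SG} then extends to them by continuity. We only differentiate cylindrical functionals, and neither use nor assert closability.} The following statement therefore includes the main theorem of Ignat, Otto, Ried and Tsatsoulis \cite[Theorem 1.4]{IORT23}. Throughout, $\eps\in(0,\frac14)$ is arbitrary and fixed. The anisotropic H\"older spaces $\C^\alpha$ are those of \cite{IORT23} and are recalled in Section~\ref{sec:notation}.

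\begin{theorem}\label{thm:main}
To each $\lng\cdot\rng$ satisfying Assumption~\ref{ass} one can assign a probability measure $\lng\cdot\rng^{\mathrm{ext}}$ on pairs $(\xi,E)\in\C^{-\frac54-\eps}\times\mathcal V$ so that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The $\xi$-marginal of $\lng\cdot\rng^{\mathrm{ext}}$ is $\lng\cdot\rng$.
\item If $\lng\cdot\rng$ is concentrated on smooth $\xi$, then $\lng\cdot\rng^{\mathrm{ext}}$-almost surely $E$ is the functional $E_{ren}$ of \eqref{eq:Eren}.
\item Let a sequence $\{\lng\cdot\rng_\ell\}_{\ell\downarrow0}$ satisfy Assumption~\ref{ass} and converge weakly to a probability measure $\lng\cdot\rng$. Then $\lng\cdot\rng$ satisfies Assumption~\ref{ass}, and $\lng\cdot\rng^{\mathrm{ext}}_\ell\to\lng\cdot\rng^{\mathrm{ext}}$ weakly.
\item $\lng\cdot\rng^{\mathrm{ext}}$-almost surely, $E$ is real-valued and has compact sublevel sets. In particular, it has a minimizer.
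\end{enumerate}
\end{theorem}

Taking smooth approximations of white noise in (ii) and (iii) shows that the law of $(\xi,E_{ren})$ has a limit which does not depend on the approximation. Statement (iv) is also due to \cite{IORT23}.

As in \cite{IORT23}, we separate a stochastic step from a deterministic one, but we pass different data between them. Let $\mathcal A:=|\partial_1|^3-\partial_2^2$. For smooth $\xi$ define $X(\xi):=(c,v,g,h)$ by
\begin{equation}\label{eq:X}
c:=\int_{\TT^2}\xi\dd x,\qquad v:=|\partial_1|\mathcal A^{-1}\xi,\qquad
g:=\partial_2\mathcal A^{-1}\xi,\qquad h:=\partial_1^{-1}(v\,\partial_1g).
\end{equation}
Comparing Fourier coefficients shows that $v$ solves \eqref{eq:linear} and that
\begin{equation}\label{eq:recover}
\xi=c-\partial_1^2v-\partial_2g,\qquad |\partial_1|^{-1}\partial_2v=Pg .
\end{equation}
For white noise, $v$ and $\partial_1g$ have regularity just below $\frac34$ and $-\frac34$, so their product is not classically defined. This is the singular product of the model. We regard $X$ as an element of the separable Banach space
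\[
\mathcal T:=\RR\times\C^{\frac34-\eps}\times\C^{\frac14-\eps}\times L^2(\TT^2),
\]
normed by the sum of the four norms. No space of distributions appears in it. The stochastic step is one estimate for the Fourier truncations $\xi_N$ of the noise, defined in \eqref{eq:trunc}.

\begin{proposition}\label{prop:stoch}
There is a constant $C$, depending only on $\eps$, such that for every $\lng\cdot\rng$ satisfying Assumption~\ref{ass} and every $N\in\{1,2,4,\dots\}$,
\[
\big\lng\|X(\xi_{2N})-X(\xi_N)\|_{\mathcal T}\big\rng\le CN^{-\frac\eps2}.
\]
\end{proposition}

For the deterministic step, let $X=(c,v,g,h)$ be any element of $\mathcal T$. For $w\in\WW$ put
\[
\zeta(v,w):=\partial_2w-\tfrac12\partial_1(v+w)^2,\qquad
\EE(v;w):=\|\partial_1w\|^2+\||\partial_1|^{-\frac12}\zeta(v,w)\|^2,
\]
and
\begin{equation}\label{eq:E}
E(X;w):=\EE(v;w)-\EE(v;0)-2\int_{\TT^2}(gw+h)\,\partial_1w\dd x .
\end{equation}

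\begin{proposition}\label{prop:det}
For every $X\in\mathcal T$ the functional $E(X;\cdot)$ is real-valued and lower semicontinuous on $\WW$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item (Consistency) If $\xi$ is smooth, then $E(X(\xi);\cdot)=E_{ren}$.
\item (Continuity) If $X_n\to X$ in $\mathcal T$, then $E(X_n;\cdot)\to E(X;\cdot)$ pointwise and in the sense of $\Gamma$-convergence.
\item (Compactness) The sublevel sets of $E(X;\cdot)$ are compact.
\end{enumerate}
\end{proposition}

Let us explain where the simplification comes from. In \cite{IORT23} the singular product $F=v\,\partial_1g$ is constructed in $\C^{-\frac34-\eps}$, by commutator estimates for the semigroup of $\mathcal A$ and anisotropic Sobolev embeddings. Pairing such a distribution with $w$ requires regularity of $w$ in both variables. The pairing is absorbed through the inequality $\HH(w)\lesssim_\kappa1+\EE(0;w)^{\frac32+\kappa}$, $\kappa>0$, in which it matters that the exponent can be taken below $2$. That inequality comes from Besov estimates based on the Howarth--K\'arm\'an--Monin identities of \cite{GJO15}. Three observations let us avoid these tools.

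First, $PF=\partial_1h$ with $h\in L^2$. This is a second moment bound, and it reduces to a series in which the sums over the two $x_2$-frequencies decouple (Section~\ref{sec:h}). Second, we do not expand the square in $\EE(v;w)$, so that it is visibly lower semicontinuous in $(v,w)$. The remaining integral in \eqref{eq:E} involves only $w$ and $\partial_1w$. As $\Gamma$-convergence is tested along sequences that are already bounded in $L^2$, parts (i)--(iii) of Theorem~\ref{thm:main} need no estimate for the Burgers operator at all. Third, we estimate $v$ and $g$ directly and recover $\xi$ from \eqref{eq:recover}. This replaces the Schauder theory of \cite{IO19}.

The Burgers operator enters only in part (iv), through an $L^4$ bound which we obtain from one integration by parts. This is the classical div-curl argument for scalar conservation laws, which goes back to Tartar \cite{Tar79}; see \cite{GP13,LO18} for quantitative uses. Related $L^p$ bounds are derived from the Howarth--K\'arm\'an--Monin identities in \cite[Proposition 2.4]{IORT23} and \cite{NY22}.

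Besides the statement and the two-step scheme, we take from \cite{IORT23} the use of the spectral gap inequality and the integration by parts that produces the term $gw\,\partial_1w$. Continuity in the law of the noise under a spectral gap assumption has since been proved for general models in regularity structures \cite{HS23,Tem23,BH23}, building on \cite{LOTT21}. Those works address much more singular equations and do not treat the variational problem; we do not use them. We also do not reprove the further results of \cite{IORT23} on the H\"older regularity of $F$ and of minimizers, which are not part of the universality theorem.

\subsection{Notation}\label{sec:notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending at most on $\eps$ and on the parameters shown as subscripts. Integrals without a domain are over $\TT^2$.

Frequencies range over $(2\pi\ZZ)^2$, and $\widehat f(k):=\int e^{-\ii k\cdot x}f\dd x$. Powers of $\partial_1$, $|\partial_1|$ and $\mathcal A$ are Fourier multipliers, and negative powers are set to zero where the symbol vanishes. If $Pf=f$, then $\||\partial_1|^sf\|$ is nondecreasing in $s\in\RR$; in particular $\|f\|\le\|\partial_1f\|$. We set
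\begin{equation}\label{eq:trunc}
\rho(k):=(|k_1|^3+k_2^2)^{\frac13},\qquad
f_N:=\sum_{\rho(k)\le N}\widehat f(k)e^{\ii k\cdot x},\qquad N\in\{1,2,4,\dots\}.
\end{equation}
Note that $|k_1|\le\rho(k)$ and $|k_2|\le\rho(k)^{\frac32}$.

Let $d(x,y):=|x_1-y_1|+|x_2-y_2|^{\frac23}$. For $\alpha\in(0,1)$ and $\beta\in(-\frac32,-1)$ put
\begin{gather*}
[f]_\alpha:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)^\alpha},\qquad
\|f\|_{\C^\alpha}:=\|f\|_{L^\infty}+[f]_\alpha,\\
[f]_\beta:=\inf\big\{|c|+[f_1]_{\beta+2}+[f_2]_{\beta+\frac32}:f=c+\partial_1^2f_1+\partial_2f_2\big\}.
\end{gather*}
The spaces $\C^\alpha$ and $\C^\beta$ are the closures of $\C^\infty(\TT^2)$ for $\|\cdot\|_{\C^\alpha}$ and $[\cdot]_\beta$, respectively.

Finally, $E_n$ $\Gamma$-converges to $E$ if, for each $w\in\WW$, we have $\liminf E_n(w_n)\ge E(w)$ for every sequence $w_n\to w$ in $\WW$, and $E_n(w_n)\to E(w)$ for at least one such sequence. A $\Gamma$-convergent sequence in $\mathcal V$ converges in the topology of $\mathcal V$ \cite[Chapter 10]{DM93}.

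\subsection{Strategy of the proof}
We first deduce the theorem from the two propositions. We also use that Assumption~\ref{ass} is stable under weak convergence, which is Lemma~\ref{lem:closed} below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\xi\mapsto X(\xi_N)\in\mathcal T$ is a polynomial in finitely many Fourier coefficients, so it is continuous on the space of distributions. Define $X(\xi):=\lim_NX(\xi_N)$ on the Borel set where this limit exists in $\mathcal T$, and $X(\xi):=0$ elsewhere. For smooth $\xi$ this agrees with \eqref{eq:X}, because then $\xi_N\to\xi$ in $\C^\infty$. Summing Proposition~\ref{prop:stoch} over dyadic scales shows that the limit exists almost surely and that
\begin{equation}\label{eq:rate}
\big\lng\|X(\xi)-X(\xi_N)\|_{\mathcal T}\big\rng\lesssim N^{-\frac\eps2},
\end{equation}
uniformly over all measures satisfying Assumption~\ref{ass}.

Consider the map
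\[
\Phi:\mathcal T\to\C^{-\frac54-\eps}\times\mathcal V,\qquad
\Phi(X):=\big(c-\partial_1^2v-\partial_2g,\ E(X;\cdot)\big).
\]
Its first component is a bounded linear map, by the definition of $\C^{-\frac54-\eps}$. Its second component is sequentially continuous by Proposition~\ref{prop:det}~(ii). Since $\mathcal T$ is a metric space, $\Phi$ is continuous. We let $\lng\cdot\rng^{\mathrm{ext}}$ be the law of $\Phi(X(\xi))$ under $\lng\cdot\rng$.

By \eqref{eq:recover}, the first component of $\Phi(X(\xi_N))$ is $\xi_N$, which tends to $\xi$ in the sense of distributions. Hence $\Phi(X(\xi))=(\xi,E(X(\xi);\cdot))$ almost surely. This proves (i). Statements (ii) and (iv) now follow from Proposition~\ref{prop:det}.\footnote{The set $\{(\xi,E):E=E(X(\xi);\cdot)\}$, on which $\lng\cdot\rng^{\mathrm{ext}}$ is concentrated, is Borel. Indeed, $E\in\mathcal V$ is determined by the numbers $\inf_UE$, with $U$ in a countable base of $\WW$, and these are upper semicontinuous functions of $E$.}

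In (iii), the limit satisfies Assumption~\ref{ass} by Lemma~\ref{lem:closed}. For bounded $1$-Lipschitz $G:\mathcal T\to\RR$, \eqref{eq:rate} gives
\[
\big|\lng G(X(\xi))\rng_\ell-\lng G(X(\xi))\rng\big|
\le\big|\lng G(X(\xi_N))\rng_\ell-\lng G(X(\xi_N))\rng\big|+CN^{-\frac\eps2}.
\]
The right-hand side tends to zero if we let first $\ell\downarrow0$ and then $N\to\infty$. By the portmanteau theorem, the laws of $X(\xi)$ converge weakly on $\mathcal T$. So do their images under the continuous map $\Phi$.
\end{proof}

\subsection{Outline}
Section~\ref{sec:burgers} contains two product estimates and the $L^4$ bound. Proposition~\ref{prop:det} is proved in Section~\ref{sec:gamma}, and Proposition~\ref{prop:stoch} in Section~\ref{sec:stoch}.

\section{Estimates for products and for the Burgers operator}\label{sec:burgers}

For $w\in\WW$ we write
\[
e(x_2):=\int_0^1w^2\dd x_1,\qquad \mu(w):=\operatorname*{ess\,sup}_{x_2}e(x_2).
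\]
The first lemma shows that $\EE(v;w)$ is finite.

\begin{lemma}\label{lem:product}
Let $\alpha=\frac34-\eps$. For $v,\tilde v\in\C^\alpha$ and $w\in\WW$,
\begin{align}
\||\partial_1|^{\frac12}(v(\tilde v+w))\|&\lesssim\|v\|_{\C^\alpha}\big(\|\tilde v\|_{\C^\alpha}+\|\partial_1w\|\big),\label{eq:vw}\\
\|w^2\|+\||\partial_1|^{\frac12}w^2\|&\lesssim\mu(w)^{\frac12}\|\partial_1w\|\lesssim\HH(w).\label{eq:ww}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta_tf:=f(x_1+t,x_2)-f(x_1,x_2)$. Parseval's identity and the product rule for differences give
\begin{equation}\label{eq:diff}
\||\partial_1|^{\frac12}f\|^2=\frac1{2\pi}\int_\RR\|\delta_tf\|^2\frac{\mathrm dt}{t^2},\qquad
|\delta_t(vf)|\le\|v\|_{L^\infty}|\delta_tf|+|\delta_tv|\,|f| .
\end{equation}
For $f=\tilde v+w$, the second relation bounds $\|\delta_t(vf)\|$ by a constant times $\min\{|t|^\alpha,1\}$ times the right-hand side of \eqref{eq:vw}. Since $\alpha>\frac12$, this proves \eqref{eq:vw}.

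For almost every $x_2$, the slice $f=w(\cdot,x_2)$ lies in $H^1(\TT)$ and has mean zero, so it vanishes somewhere. With all norms taken on $\TT$, we thus have $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$. Also $\||\partial_1|^{\frac12}f\|_{L^2}^2\le\|f\|_{L^2}\|f'\|_{L^2}$ by Cauchy--Schwarz. Using \eqref{eq:diff} on $\TT$ we get
\[
\|f^2\|_{L^2}+\||\partial_1|^{\frac12}f^2\|_{L^2}
\le\|f\|_{L^\infty}^2+2\|f\|_{L^\infty}\||\partial_1|^{\frac12}f\|_{L^2}
\lesssim\|f\|_{L^2}\|f'\|_{L^2}.
\]
Squaring and integrating in $x_2$ gives the first inequality in \eqref{eq:ww}.

For the second, let $w$ first be smooth. Then $e'=2\int_0^1w\,\partial_2w\dd x_1$, so that
\begin{equation}\label{eq:mu}
\mu(w)\le\|w\|^2+\int_0^1|e'|\dd x_2
\le\|w\|^2+2\||\partial_1|^{\frac12}w\|\,\||\partial_1|^{-\frac12}\partial_2w\|\le2\HH(w).
\end{equation}
For general $w$ we apply this to $w_N$. We have $\HH(w_N)\le\HH(w)$. Moreover $\mu(w)\le\liminf_N\mu(w_N)$, because $L^2$-convergence implies convergence on almost every slice along a subsequence.
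\end{proof}

The next proposition is used only for the compactness of sublevel sets. For $w\in\WW$ let
\[
r:=\partial_1^{-1}\big(\partial_2w-\tfrac12\partial_1w^2\big)=\partial_1^{-1}\partial_2w-\tfrac12Pw^2,
\qquad B(w):=\|\partial_1w\|+\|r\| .
\]
By \eqref{eq:ww}, $B(w)$ is finite.

\begin{proposition}\label{prop:burgers}
For every $w\in\WW$,
\begin{equation}\label{eq:burgers}
\mu(w)\le2B(w)^2\qquad\text{and}\qquad\int w^4\dd x\lesssim B(w)^3 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\HH(w-w_N)\to0$. By \eqref{eq:ww} it follows that $w_N\to w$ in $L^4$, and hence $B(w_N)\to B(w)$. So we may assume that $w$ is smooth. With $\psi:=\partial_1^{-1}w$, the definition of $r$ gives
\[
\partial_2w=\partial_1r+w\,\partial_1w,\qquad\partial_2\psi=r+\tfrac12(w^2-e).
\]
The first equation yields $e'=-2\int_0^1r\,\partial_1w\dd x_1$. Together with the first inequality in \eqref{eq:mu}, this proves the bound on $\mu(w)$.

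Using both equations and integrating by parts in $x_1$, we find
\begin{align*}
0=\int\partial_2(\psi w^2)\dd x
&=\int\Big(w^2r+\tfrac12w^4-\tfrac12ew^2+2\psi w\,\partial_1r+\tfrac23\psi\,\partial_1w^3\Big)\dd x\\
&=-\frac16\int w^4\dd x-\frac12\int_0^1e^2\dd x_2-\int r\,(w^2+2\psi\,\partial_1w)\dd x .
\end{align*}
Since $\psi$ has mean zero on each slice, $\|\psi\|_{L^\infty}\le\mu(w)^{\frac12}$. With \eqref{eq:ww} we conclude that
\[
\frac16\int w^4\dd x\le\|r\|\big(\|w^2\|+2\|\psi\|_{L^\infty}\|\partial_1w\|\big)
\lesssim\|r\|\,\mu(w)^{\frac12}\|\partial_1w\|\lesssim B(w)^3.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-continuity and coercivity of the renormalized energy}\label{sec:gamma}

We now prove Proposition~\ref{prop:det}. By Lemma~\ref{lem:product}, $|\partial_1|^{\frac12}(v+w)^2\in L^2$ for $v\in\C^{\frac34-\eps}$ and $w\in\WW$. Thus every term in \eqref{eq:E} is finite. If $\|X\|_{\mathcal T}\le M$, then $\EE(v;0)\lesssim M^4$ by \eqref{eq:vw}, and
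\[
2\Big|\int(gw+h)\,\partial_1w\dd x\Big|\le\tfrac12\|\partial_1w\|^2+2M^2(\|w\|+1)^2 .
\]
Therefore
\begin{equation}\label{eq:lower}
E(X;w)\ge\tfrac12\EE(v;w)-C_M\big(1+\|w\|^2\big).
\end{equation}

\subsection{Smooth noise}
\begin{proof}[Proof of Proposition~\ref{prop:det} (i)]
Let $u=v+w$ and $\zeta=\zeta(v,w)$. Then $\partial_2u-\frac12\partial_1u^2=\partial_2v+\zeta$. By \eqref{eq:recover} and $P\zeta=\zeta$, the cross term in the stray field energy is
\[
2\int\big(|\partial_1|^{-\frac12}\partial_2v\big)\big(|\partial_1|^{-\frac12}\zeta\big)\dd x
=2\int g\,\zeta\dd x=-2\int w\,\partial_2g\dd x+\int(v+w)^2\partial_1g\dd x,
\]
where the middle integral is a distributional pairing. Hence, with a constant $C_\xi$ independent of $w$,
\[
E_{tot}(v+w)=C_\xi+\EE(v;w)+\int(w^2+2vw)\,\partial_1g\dd x
-2\int w\,(\xi+\partial_1^2v+\partial_2g)\dd x .
\]
The last integral equals $c\int w\dd x=0$ by \eqref{eq:recover}. Since $Pw=w$ and $P(v\,\partial_1g)=\partial_1h$, the first integral equals $-2\int(gw+h)\,\partial_1w\dd x$. Subtracting the value at $w=0$ gives \eqref{eq:E}.
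\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
\begin{proof}[Proof of Proposition~\ref{prop:det} (ii)]
Let $X_n=(c_n,v_n,g_n,h_n)\to X$ and $w\in\WW$.

\smallskip\noindent\textsc{Step 1} (Pointwise convergence).
We have $(v_n+w)^2-(v+w)^2=(v_n-v)(v_n+v+2w)$. By \eqref{eq:vw}, $|\partial_1|^{\frac12}$ of this function tends to zero in $L^2$. Thus $\EE(v_n;w)\to\EE(v;w)$, and likewise $\EE(v_n;0)\to\EE(v;0)$. The integral in \eqref{eq:E} is a bounded linear function of $(g,h)$. So $E(X_n;w)\to E(X;w)$, and the constant sequence is a recovery sequence.

\smallskip\noindent\textsc{Step 2} (Lower bound).
Let $w_n\to w$ in $\WW$. To prove $\liminf E(X_n;w_n)\ge E(X;w)$, we may pass to a subsequence and assume that $E(X_n;w_n)$ is bounded above. By \eqref{eq:lower}, $\EE(v_n;w_n)$ is then bounded. Since $(v_n+w_n)^2\to(v+w)^2$ in $L^1$, the Fourier coefficients of $\zeta(v_n,w_n)$ converge to those of $\zeta(v,w)$. It follows that
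\[
\partial_1w_n\rightharpoonup\partial_1w,\qquad
|\partial_1|^{-\frac12}\zeta(v_n,w_n)\rightharpoonup|\partial_1|^{-\frac12}\zeta(v,w)
\qquad\text{weakly in }L^2 .
\]
Hence $\liminf\EE(v_n;w_n)\ge\EE(v;w)$. The integral in \eqref{eq:E} converges, because $g_nw_n+h_n\to gw+h$ strongly in $L^2$. The term $\EE(v_n;0)$ converges by Step 1.
\end{proof}

Step 2 with $X_n=X$ shows that $E(X;\cdot)$ is lower semicontinuous.

\subsection{Coercivity}
\begin{proof}[Proof of Proposition~\ref{prop:det} (iii)]
Let $\|X\|_{\mathcal T}\le M$, and abbreviate $\EE=\EE(v;w)$ and $B=B(w)$. We have $r=\partial_1^{-1}\zeta(v,w)+P(vw+\frac12v^2)$. This identity and \eqref{eq:burgers} give
\[
B\le2\EE^{\frac12}+M\|w\|+M^2,\qquad\|w\|\le\|w\|_{L^4}\lesssim B^{\frac34}.
\]
By Young's inequality, $B^2\lesssim_M1+\EE$, and so $\|w\|^2\lesssim_M(1+\EE)^{\frac34}$. Inserting this in \eqref{eq:lower} and enlarging $C_M$, we obtain
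\[
E(X;w)\ge\tfrac14\EE-C_M .
\]
Next, Lemma~\ref{lem:product} and $\mu(w)\le2B^2$ give
\[
\HH(w)^{\frac12}\le\EE^{\frac12}+\tfrac12\||\partial_1|^{\frac12}(v+w)^2\|
\lesssim_M\EE^{\frac12}+1+B^2\lesssim_M1+\EE .
\]
So each sublevel set of $E(X;\cdot)$ lies in a set of the form $\{w\in\WW:\HH(w)\le C\}$. Such a set is closed in $L^2$ by Fatou's lemma in Fourier space, and it is totally bounded because $\HH(w)\ge\sum_k\rho(k)^2|\widehat w(k)|^2$. It is therefore compact. By lower semicontinuity, the sublevel set is a closed subset of it.
\end{proof}

\section{Truncations of the noise under the spectral gap assumption}\label{sec:stoch}

In this section we prove Proposition~\ref{prop:stoch}. The law of the noise enters only through the next lemma. Iterating a Poincar\'e inequality to bound moments of polynomials is a standard device; see for instance \cite{GS19} and \cite[Proposition 5.1]{IORT23}.

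\begin{lemma}\label{lem:moments}
Let $\lng\cdot\rng$ satisfy Assumption~\ref{ass}. For real $\varphi\in\C^\infty(\TT^2)$ and integers $p\ge1$,
\begin{equation}\label{eq:lin}
\lng\xi(\varphi)^{2p}\rng\lesssim_p\|\varphi\|^{2p}.
\end{equation}
For every frequency $k\ne0$ and every finitely supported complex sequence $(\lambda_m)$,
\begin{equation}\label{eq:quad}
\Big\lng\Big|\sum_m\lambda_m\,\widehat\xi(m)\,\widehat\xi(k-m)\Big|^2\Big\rng\le4\sum_m|\lambda_m|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\varphi\|=1$ and $Y=\xi(\varphi)$. Since $Y$ is centered, \eqref{eq:SG} gives $\lng Y^2\rng\le1$. Suppose that $p\ge2$ and $\lng Y^{2p-2}\rng<\infty$. Then $\lng|Y|^p\rng^2\le\lng Y^{2p-2}\rng$ by Cauchy--Schwarz, and \eqref{eq:SG} for $G=Y^p$ gives $\lng Y^{2p}\rng\le(1+p^2)\lng Y^{2p-2}\rng$. This proves \eqref{eq:lin} by induction.

Adding the inequalities for the real and imaginary parts extends \eqref{eq:SG} to complex $G$. In particular $\lng|\widehat\xi(m)|^2\rng\le1$. Let $Q$ be the sum on the left of \eqref{eq:quad}. Shifting $\xi$ by $y$ multiplies $Q$ by $e^{\ii k\cdot y}$, so $\lng Q\rng=0$ by stationarity. Moreover,
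\[
\frac{\partial Q}{\partial\xi}=\sum_m(\lambda_m+\lambda_{k-m})\,\widehat\xi(k-m)\,e^{-\ii m\cdot x}.
\]
By \eqref{eq:SG} and Parseval's identity, $\lng|Q|^2\rng\le\sum_m|\lambda_m+\lambda_{k-m}|^2\le4\sum_m|\lambda_m|^2$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\lng\cdot\rng_\ell\to\lng\cdot\rng$ weakly. If all $\lng\cdot\rng_\ell$ satisfy Assumption~\ref{ass}, then so does $\lng\cdot\rng$. Invariance under $x_1\mapsto-x_1$ also passes to the limit.
\end{lemma}

\begin{proof}
A cylindrical functional $G$ is continuous, and $\sup_\ell\lng G^2\rng_\ell<\infty$ by \eqref{eq:lin}. By uniform integrability, $G$ is $\lng\cdot\rng$-integrable and $\lng G\rng_\ell\to\lng G\rng$. Applying this to the cylindrical functionals $\xi(\varphi)$, $G$, $G^2$ and $\|\frac{\partial G}{\partial\xi}\|^2$ shows that the limit is centered and satisfies \eqref{eq:SG}. The invariances persist because the finite-dimensional distributions converge.
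\end{proof}

We write $X(\xi_N)=(c,v_N,g_N,h^N)$. The component $c=\widehat\xi(0)$ does not depend on $N$. The multipliers $a$ and $b$ which define $v$ and $g$ in \eqref{eq:X} vanish at $k=0$, and otherwise satisfy
\begin{equation}\label{eq:symbols}
a(k)=\frac{|k_1|}{\rho(k)^3},\quad|a(k)|\le\rho(k)^{-2},\qquad\quad
b(k)=\frac{\ii k_2}{\rho(k)^3},\quad|b(k)|\le\rho(k)^{-\frac32}.
\end{equation}

\subsection{Estimates on \texorpdfstring{$v$ and $g$}{v and g}}

\begin{lemma}\label{lem:vg}
Under Assumption~\ref{ass},
\[
\big\lng\|v_{2N}-v_N\|_{\C^{\frac34-\eps}}+\|g_{2N}-g_N\|_{\C^{\frac14-\eps}}\big\rng\lesssim N^{-\frac\eps2}.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_k\sigma(k)\widehat\xi(k)e^{\ii k\cdot x}$, where the symbol $\sigma$ is supported in $\{\rho\le2N\}$ and $\sigma(-k)=\overline{\sigma(k)}$. We follow the usual proof of Nikolskii's inequality. For an integer $p\ge1$, the function $f^p$ has at most $C_pN^{\frac52}$ nonzero Fourier coefficients. Cauchy--Schwarz for its Fourier series gives
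\[
\|f\|_{L^\infty}^{2p}\lesssim_pN^{\frac52}\int f^{2p}\dd x .
\]
For each $x$ we have $f(x)=\xi(\varphi_x)$ with a real test function $\varphi_x$, and $\|\varphi_x\|^2=\sum_k|\sigma(k)|^2\lesssim N^{\frac52}\max|\sigma|^2$. We take expectations, use \eqref{eq:lin}, and fix $p$ with $\frac5{4p}\le\frac\eps2$. This yields
\[
\lng\|f\|_{L^\infty}\rng\lesssim N^{\frac54+\frac\eps2}\max|\sigma| .
\]
Applying this also to the symbols $\ii k_1\sigma$ and $\ii k_2\sigma$, we get the same bound for the expectation of
\[
K:=\|f\|_{L^\infty}+N^{-1}\|\partial_1f\|_{L^\infty}+N^{-\frac32}\|\partial_2f\|_{L^\infty}.
\]
Now $|f(x)-f(y)|\le2K\min\{Nd(x,y),1\}$, so $\|f\|_{\C^\alpha}\le3N^\alpha K$ for $\alpha\in(0,1)$. Hence
\[
\lng\|f\|_{\C^\alpha}\rng\lesssim N^{\alpha+\frac54+\frac\eps2}\max|\sigma| .
\]
By \eqref{eq:symbols}, $\max|\sigma|\le N^{-2}$ for $f=v_{2N}-v_N$, and $\max|\sigma|\le N^{-\frac32}$ for $f=g_{2N}-g_N$. It remains to take $\alpha=\frac34-\eps$ and $\alpha=\frac14-\eps$, respectively.
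\end{proof}

\subsection{Estimate on \texorpdfstring{$h$}{h}}\label{sec:h}

\begin{lemma}\label{lem:h}
Under Assumption~\ref{ass}, $\lng\|h^{2N}-h^N\|^2\rng\lesssim N^{-\frac14}$.
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $h^{2N}-h^N$ vanishes if $k_1=0$. Otherwise it equals
\[
\sum_{\substack{m+n=k\\N<\max\{\rho(m),\rho(n)\}\le2N}}\frac{n_1}{k_1}\,a(m)\,b(n)\,\widehat\xi(m)\,\widehat\xi(n).
\]
Only terms with $m_1\ne0$ and $n_1\ne0$ contribute, and for them $1\le N^{-\frac14}\rho(m)^{\frac14}\rho(n)^{\frac14}$. Thus Parseval's identity, \eqref{eq:quad} and \eqref{eq:symbols} give
\begin{equation}\label{eq:series}
\lng\|h^{2N}-h^N\|^2\rng\le4N^{-\frac14}S,\qquad
S:=\sum_{\substack{m,n\\m_1,\,n_1,\,m_1+n_1\ne0}}\frac{n_1^2}{(m_1+n_1)^2}\,\rho(m)^{-\frac{15}4}\rho(n)^{-\frac{11}4}.
\end{equation}
It remains to show that $S<\infty$. The sums over $m_2$ and $n_2$ decouple. For $s>\frac32$ and $m_1\ne0$,
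\[
\sum_{m_2}\rho(m)^{-s}\le|m_1|^{-s}+\int_\RR(|m_1|^3+t^2)^{-\frac s3}\dd t\lesssim_s|m_1|^{\frac32-s}.
\]
So these two sums contribute $|m_1|^{-\frac94}$ and $|n_1|^{-\frac54}$. Put $k_1=m_1+n_1$. Since $|k_1|,|m_1|\ge2\pi$, we have $|n_1|\le|k_1|+|m_1|\le|k_1||m_1|$. Therefore
\[
S\lesssim\sum_{k_1,m_1\ne0}\frac{|k_1-m_1|^{\frac34}}{k_1^2\,|m_1|^{\frac94}}
\le\sum_{k_1\ne0}|k_1|^{-\frac54}\sum_{m_1\ne0}|m_1|^{-\frac32}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stoch}]
By Lemma~\ref{lem:h}, $\lng\|h^{2N}-h^N\|\rng\lesssim N^{-\frac18}\le N^{-\frac\eps2}$. Adding Lemma~\ref{lem:vg} gives the claim. None of the constants depends on $\lng\cdot\rng$.
\end{proof}

\begin{remark}
The random functional constructed here is the one of \cite{IORT23}, also for rough noise. There $F$ is the limit of $v\,\partial_1e^{-t\mathcal A}g$ along dyadic $t\downarrow0$. The argument for \eqref{eq:series} bounds
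\[
\big\lng\|h^N-\partial_1^{-1}(v_N\,\partial_1e^{-t\mathcal A}g_N)\|^2\big\rng,
\]
uniformly in $N$, by the series $4S$ with the additional factor $(1-e^{-t\rho(n)^3})^2$ in each term. Letting $N\to\infty$ and then $t\downarrow0$, Fatou's lemma and dominated convergence give $PF=\partial_1h$ almost surely. Expanding the square in \eqref{eq:E} then produces the formula by which the renormalized energy is defined in \cite{IORT23}. In that paper reflection symmetry serves to center $F$. By stationarity the expectation of the regularized product is a constant, and $P$ removes it. This is why we did not need the symmetry.
\end{remark}

\end{document}
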